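\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\dd}{{\rm d}}
\newcommand{\dm}{\,{\rm d}\mu_g}
\newcommand{\bM}{{\partial M}}
\newcommand{\ip}{\lrcorner\,}
\DeclareMathOperator{\tr}{tr}

\title{An Elementary Proof of the Poincar\'e Formula\\ for Differential Forms and of Its Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of the Poincar\'e-type inequality of Ginoux, Habib and Raulot for exact forms on the boundary of a compact Riemannian manifold, including its equality case. It quotes no theorem on boundary value problems and uses no cohomology. We also give a new and much shorter proof that equality in the resulting bound on the total mean curvature characterizes Euclidean balls in degree at least two. The argument applies in every codimension.
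\end{abstract}

\section{Introduction}

A lower bound on the curvature of a compact manifold limits the total mean curvature of its boundary. The model result, for scalar curvature, is due to Shi and Tam \cite{ST}. Hijazi and Montiel \cite{HM} derived a bound of this kind from a Poincar\'e-type inequality for spinors on the boundary. Miao and Wang \cite{MW} did the same with functions, under a condition on the Ricci curvature.

Ginoux, Habib and Raulot \cite{GHR} treated differential forms. Their main theorem \cite[Theorem~3.1]{GHR} concerns a manifold $M^{n+1}$ whose Weitzenb\"ock curvature on $p$-forms is nonnegative, and such that the sum $\sigma_{n+1-p}$ of the $n+1-p$ lowest eigenvalues of the shape operator $S$ of $\bM$ is positive. It states that
\begin{equation}\label{eq:intro}
\int_\bM\frac{|\delta^\bM\omega|^2}{\sigma_{n+1-p}}\dm\geq\int_\bM\langle S^{[p]}\omega,\omega\rangle\dm
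\end{equation}
for all exact $p$-forms $\omega$ on $\bM$, and it describes the equality case. The proof quotes the existence theorem of Duff and Spencer \cite{DS}, the Reilly formula and a vanishing theorem of Raulot and Savo \cite{RS}, and Poincar\'e duality. The only other proof we know, that of a weighted version by El~Chami and Makhoul \cite{EM}, also goes through \cite{DS} and a general Reilly formula.

When $\bM$ is isometrically immersed in Euclidean space, \eqref{eq:intro} gives a bound on the total mean curvature \cite[Theorem~3.3]{GHR}. The longest argument of \cite{GHR} shows that, for $p\geq2$, only balls attain this bound, provided that $\bM$ is connected and the immersion has codimension one. It computes the Gram matrix of a family of parallel forms, finds its rank at an elliptic point of the immersion, and concludes with rigidity results of Raulot--Savo, Miao--Wang, Hadamard and Cohn-Vossen.

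In this article we reprove both theorems. For \eqref{eq:intro} we keep the strategy of \cite{GHR,MW,RS}, which goes back to Reilly \cite{Re1}: extend $\omega$ harmonically, integrate Bochner's formula and complete a square. The simplification there is that the four quoted results can be dispensed with. The extension is an orthogonal projection in $L^2$, and a single formula for its normal derivative serves both for its regularity and for the boundary term. Uniqueness, the inequality and the equality case are then read off from one identity, see Theorem~\ref{t:poincare}. The only tools are the formulas of Stokes and Weitzenb\"ock and the Sobolev embedding.

For the rigidity we argue differently. The parallel forms given by the equality case span a parallel subbundle which contains all tangential forms along $\bM$, and one differentiation shows that such a subbundle contains every form. This replaces the Gram matrix computation. No elliptic point is needed, so the restriction on the codimension disappears, see Theorem~\ref{t:euclid}. We need neither the connectedness of $\bM$ nor the rigidity results listed above. For $p=1$, the equality case in arbitrary codimension is described in \cite[Theorem~1.2]{MW}.

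Section~\ref{s:prelim} fixes the notations and constructs the extension. The two theorems are proved in Section~\ref{s:main}.

\section{Preliminaries and notations}\label{s:prelim}

Throughout, $(M^{n+1},g)$ is a compact Riemannian manifold with smooth nonempty boundary $\iota\colon\bM\to M$, and $1\leq p\leq n$. We take $M$ connected, as is tacit in \cite{GHR}. No orientation is needed. Vectors and covectors are identified by $g$. We write $\nu$ for the inward unit normal, $S=-\nabla\nu$ for the shape operator, $H=\frac1n\tr S$ for the mean curvature and $(e_j)_{1\leq j\leq n}$ for a local orthonormal frame of $\bM$. The sum of the $n+1-p$ lowest eigenvalues of $S$ is denoted by $\sigma=\sigma_{n+1-p}$. The curvature term $W^{[p]}$ is defined by the Weitzenb\"ock formula $\dd\delta+\delta\dd=\nabla^*\nabla+W^{[p]}$ on $p$-forms.

A symmetric endomorphism $A$ of $T\bM$ acts on $k$-forms by $A^{[k]}a=\sum_je_j\wedge(Ae_j\ip a)$. On $(p-1)$-forms we also use
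\[
T_Ab:=\sum_je_j\ip(Ae_j\wedge b)=(\tr A)\,b-A^{[p-1]}b.
\]
Diagonalizing $A$ shows that the eigenvalues of $T_A$ are the sums of $n+1-p$ eigenvalues of $A$. In particular $T_S\geq\sigma$.

Along $\bM$, a $p$-form splits as $u=a+\nu\wedge b$, with $a=\iota^*u$ and $b=\nu\ip u$. For $X,Y$ tangent to $\bM$ we have $\nabla_XY=\nabla^\bM_XY+\langle SX,Y\rangle\nu$ and $\nabla_X\nu=-SX$, hence
\begin{equation}\label{eq:gauss}
\nabla_Xu=\bigl(\nabla^\bM_Xa-SX\wedge b\bigr)+\nu\wedge\bigl(\nabla^\bM_Xb+SX\ip a\bigr).
\end{equation}
We call $u$ a \emph{harmonic field} if $\dd u=0=\delta u$. In the frame $(\nu,e_1,\dots,e_n)$ these equations read
\begin{equation}\label{eq:field}
\nu\wedge\nabla_\nu u=-\sum_je_j\wedge\nabla_{e_j}u,\qquad
\nu\ip\nabla_\nu u=-\sum_je_j\ip\nabla_{e_j}u.
\end{equation}
They express all of $\nabla_\nu u$ through tangential derivatives.

The next lemma is classical \cite{DS} and involves no curvature. We give a direct proof, which combines Weyl's method of orthogonal projection \cite{We} with Nirenberg's method of tangential translations \cite{Ni}, the latter in the form of Angenent's parameter trick \cite{An}.

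\begin{Lemma}\label{l:ext}
Every exact $p$-form $\omega$ on $\bM$ equals $\iota^*u$ for some smooth harmonic field $u$ on $M$.
\end{Lemma}

\begin{proof}
Extend a primitive of $\omega$ smoothly to $M$ and let $\eta$ be its differential, so that $\iota^*\eta=\omega$. Let $Z$ be the $L^2$-closure of the space of $p$-forms $\dd\beta$ with $\beta$ smooth and compactly supported in the interior. Let $P$ be the orthogonal projection onto $Z$. Then $u:=\eta-P\eta$ satisfies $\dd u=0=\delta u$ in the interior, in the sense of distributions.

To see that $u$ is smooth, take vector fields $X_1,\dots,X_k$ on $M$ tangent to $\bM$, and let $\phi_t$, $t\in\mathbb R^k$, be the composition of their flows at times $t_1,\dots,t_k$. The $L^2$-product of $\phi_t^*g$ has the form $(G_t\,\cdot\,,\cdot)_{L^2}$, where $G_t$ is a positive definite field of endomorphisms, smooth on $\mathbb R^k\times M$. Since $\phi_t^*Z=Z$, we have $\phi_t^*\eta-\phi_t^*u\in Z$ and $PG_t\phi_t^*u=0$. The operator $PG_t|_Z$ is coercive, hence invertible, so
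\[
\phi_t^*u=\phi_t^*\eta-(PG_t|_Z)^{-1}PG_t\,\phi_t^*\eta .
\]
The right-hand side is a smooth function of $t$ with values in $L^2$. Differentiating at $t=0$ shows that all the Lie derivatives $\mathcal L_{X_1}\cdots\mathcal L_{X_k}u$ lie in $L^2$. With cut-off coordinate fields as the $X_i$, this controls all derivatives of $u$ in interior charts, and all $y$-derivatives in boundary charts $(y,r)$, where $r$ is the distance to $\bM$. In the latter charts, \eqref{eq:field} holds with $\nu=\nabla r$ and expresses $\partial_ru$ linearly through $u$ and $\partial_yu$, with smooth coefficients. By induction on the number of $r$-derivatives, all derivatives of $u$ lie in $L^2$. The Sobolev embedding shows that $u$ is smooth up to the boundary.

Finally, $z:=\eta-u$ is smooth and closed. Like every element of $Z$, it is orthogonal to $\delta\psi$ for every smooth $(p+1)$-form $\psi$ on $M$. Stokes' formula gives $\int_\bM\langle\iota^*z,\nu\ip\psi\rangle\dm=0$ for all such $\psi$, so $\iota^*z=0$.
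\end{proof}

\section{The Poincar\'e-type inequality and its rigidity}\label{s:main}

We begin with the main theorem of \cite{GHR}.

\begin{Theorem}\label{t:poincare}
Suppose that $W^{[p]}\geq0$ on $M$ and $\sigma=\sigma_{n+1-p}>0$ on $\bM$. Let $\omega$ be an exact $p$-form on $\bM$. Then there is a unique harmonic field $\hat\omega$ with $\iota^*\hat\omega=\omega$, and
\begin{equation}\label{eq:poincare}
Q(\omega):=\int_\bM\Bigl(\frac{|\delta^\bM\omega|^2}{\sigma}-\langle S^{[p]}\omega,\omega\rangle\Bigr)\dm\geq0 .
\end{equation}
Equality holds if and only if $\hat\omega$ is parallel and satisfies, along $\bM$,
\begin{equation}\label{eq:equality}
\delta^\bM\omega=-\sigma\,\nu\ip\hat\omega,\qquad
S^{[p-1]}(\nu\ip\hat\omega)=(nH-\sigma)\,\nu\ip\hat\omega .
\end{equation}
In that case $W^{[p]}\hat\omega=0$.
\end{Theorem}

\begin{proof}
Let $u$ be any harmonic field with $\iota^*u=\omega$; one exists by Lemma~\ref{l:ext}. Put $b=\nu\ip u$. Substituting \eqref{eq:gauss} into \eqref{eq:field} gives
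\begin{equation}\label{eq:normal}
\nabla_\nu u=\bigl(\dd^\bM b+S^{[p]}\omega\bigr)+\nu\wedge\bigl(\delta^\bM\omega+T_Sb\bigr).
\end{equation}
By the Weitzenb\"ock formula, the divergence of $\frac12\nabla|u|^2$ is $|\nabla u|^2+\langle W^{[p]}u,u\rangle$. Its integral over $M$ therefore equals
\[
-\int_\bM\langle\nabla_\nu u,u\rangle\dm
=-\int_\bM\bigl(\langle S^{[p]}\omega,\omega\rangle+2\langle\delta^\bM\omega,b\rangle+\langle T_Sb,b\rangle\bigr)\dm ,
\]
where we integrated $\langle\dd^\bM b,\omega\rangle$ by parts. Completing the square, we get
\begin{equation}\label{eq:identity}
Q(\omega)=\int_M\bigl(|\nabla u|^2+\langle W^{[p]}u,u\rangle\bigr)\dm
+\int_\bM\Bigl(\frac{|\delta^\bM\omega+\sigma b|^2}{\sigma}+\langle(T_S-\sigma)b,b\rangle\Bigr)\dm .
\end{equation}
The four terms are nonnegative, which proves \eqref{eq:poincare}. A parallel form is annihilated by $W^{[p]}$, so they all vanish exactly when $\nabla u=0$, $\delta^\bM\omega=-\sigma b$ and $T_Sb=\sigma b$. These are the stated conditions. For $\omega=0$ they say that $u$ is parallel and vanishes along $\bM$. Then $u=0$, which proves uniqueness.
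\end{proof}

\begin{Remark}
Formula \eqref{eq:normal} is the case of harmonic fields in \cite[Lemma~18]{RS}, and the integration which follows it is the corresponding case of the Reilly formula. Completing the square with $T_S$ instead of $\sigma$ shows that \eqref{eq:poincare} remains true with the smaller term $\langle T_S^{-1}\delta^\bM\omega,\delta^\bM\omega\rangle$ in place of $|\delta^\bM\omega|^2/\sigma$.
\end{Remark}

We now apply Theorem~\ref{t:poincare} to a boundary immersed in Euclidean space. The following statement contains \cite[Theorem~3.3]{GHR}. When $n=1$, the terms with denominator $n-1$ are to be omitted.

\begin{Theorem}\label{t:euclid}
Suppose that $W^{[p]}\geq0$ on $M$ and $\sigma_{n+1-p}>0$ on $\bM$. Let $\iota_0\colon\bM\to\mathbb R^{n+m}$ be an isometric immersion with mean curvature vector $H_0$, and let ${\rm Scal}^\bM$ be the scalar curvature of $\bM$. Then
\begin{equation}\label{eq:euclid}
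\int_\bM\frac{n|H_0|^2-\frac{p-1}{n(n-1)}{\rm Scal}^\bM}{\sigma_{n+1-p}}\dm\geq\int_\bM H\dm .
\end{equation}
Equality holds if $M$ is a Euclidean ball and $\iota_0$ is the standard embedding of its boundary in an $(n+1)$-dimensional affine subspace. For $p\geq2$ and any $m$, it holds in no other case.
\end{Theorem}

\begin{proof}
For a constant $p$-form $\xi$ on $\mathbb R^{n+m}$, the form $\omega_\xi:=\iota_0^*\xi$ is exact. Let $\nu_1,\dots,\nu_m$ be an orthonormal basis of the normal space of $\iota_0$ at a point $x$, with shape operators $A_1,\dots,A_m$. The Gauss formula gives $\nabla^\bM_X\omega_\xi=\sum_sA_sX\wedge\iota_0^*(\nu_s\ip\xi)$ at $x$, hence
\begin{equation}\label{eq:delta}
\delta^\bM\omega_\xi=-\sum_sT_{A_s}\,\iota_0^*(\nu_s\ip\xi).
\end{equation}

As in \cite{GHR}, we take the trace of the nonnegative quadratic form $\xi\mapsto Q(\omega_\xi)$. The trace of the integrand at $x$ may be computed in the basis of exterior products of the $e_j$ and the $\nu_s$. Put $c=\binom{n-1}{p-1}$. Only products with no normal factor contribute to $\langle S^{[p]}\omega_\xi,\omega_\xi\rangle$, and they give $\tr S^{[p]}=cnH$. Only products with exactly one normal factor contribute to $|\delta^\bM\omega_\xi|^2$, and they give $\sum_s\tr(T_{A_s}^2)$. If $A$ has eigenvalues $\lambda_1,\dots,\lambda_n$, then
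\[
\tr(T_A^2)=\sum_{|K|=n+1-p}\Bigl(\sum_{k\in K}\lambda_k\Bigr)^2
=c\Bigl((\tr A)^2-\frac{p-1}{n-1}\sum_{i\neq j}\lambda_i\lambda_j\Bigr),
\]
because each index lies in $c$ of the sets $K$ and each pair in $c\,\frac{n-p}{n-1}$ of them. By the Gauss equation, summing over $A=A_s$ gives $c\bigl(n^2|H_0|^2-\frac{p-1}{n-1}{\rm Scal}^\bM\bigr)$, a value first computed by Savo \cite{Sa}. The trace is therefore $cn$ times the difference of the two sides of \eqref{eq:euclid}, which proves the inequality. For the standard ball of radius $R$, both integrands equal $1/R$.

Suppose now that equality holds and $p\geq2$. Then $Q(\omega_\xi)=0$ for all $\xi$, so the forms $\hat\omega_\xi$ are parallel and satisfy \eqref{eq:equality}. Their values span a parallel subbundle $E$ of $\Lambda^pT^*M$. We claim that
\begin{equation}\label{eq:span}
E=\Lambda^pT^*M .
\end{equation}
Given $a\in\Lambda^pT_x^*\bM$, choose $\xi$ with $\omega_\xi(x)=a$ and with no normal factor at $x$. By \eqref{eq:delta}, $\delta^\bM\omega_\xi$ vanishes at $x$, and by \eqref{eq:equality} so does $\nu\ip\hat\omega_\xi$. Hence $a=\hat\omega_\xi(x)\in E$. Along $\bM$, every local section of $E^\perp$ thus has the form $\nu\wedge b$. Its derivative in a tangent direction $X$ again lies in $E^\perp$, so the tangential part $-SX\wedge b$ of that derivative vanishes. Therefore $T_Sb=\sum_je_j\ip(Se_j\wedge b)=0$. Since $T_S\geq\sigma>0$, we get $b=0$, which proves \eqref{eq:span}.

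By \eqref{eq:span}, the curvature tensor of $M$ acts trivially on $p$-forms. As $\mathfrak{so}(n+1)$ acts faithfully on $\Lambda^p\mathbb R^{n+1}$ for $1\leq p\leq n$, the manifold $M$ is flat. By \eqref{eq:span} and \eqref{eq:equality}, $T_S=\sigma\,{\rm Id}$, so all sums of $n+1-p$ principal curvatures agree. Since $1\leq n+1-p\leq n-1$, this means $S=H\,{\rm Id}$, with $H>0$. As $n\geq2$, the Codazzi equation shows that $H$ is locally constant.

Let $D\colon\widetilde M\to\mathbb R^{n+1}$ be a developing map of the universal cover. Because $S>0$, each point of $\widetilde M$ has a neighbourhood which $D$ maps isometrically onto a convex set. So $D$ maps shortest paths to straight segments. Any two points are joined by a shortest path, since $\widetilde M$ is complete. Thus $D$ preserves distances and identifies $\widetilde M$ with a closed convex set $C$. On a component of $\partial C$ the point $x+\nu/H$ is constant. That component is therefore open and closed in a round sphere, hence equal to it. The convex set $C$ contains this sphere and lies on the inner side of all its tangent hyperplanes, so $C$ is a ball. Every deck transformation fixes its centre and is therefore trivial. Hence $M$ is a Euclidean ball.

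It remains to identify $\iota_0$, for which we argue as in Reilly's eigenvalue bound \cite{Re2}. Rescale so that $\bM$ is the unit sphere $\mathbb S^n$. Equality in \eqref{eq:euclid} then says that $|H_0|^2$ has mean value $1$. Expand $\iota_0=\sum_\lambda f_\lambda$ in eigenfunctions of the Laplacian of $\mathbb S^n$. Since $\Delta\iota_0=-nH_0$ and $|\dd\iota_0|^2=n$,
\[
\sum_\lambda\lambda(\lambda-n)\|f_\lambda\|_{L^2}^2=\int_{\mathbb S^n}\bigl(|\Delta\iota_0|^2-n|\dd\iota_0|^2\bigr)\dm=0 .
\]
The lowest nonzero eigenvalue is $n$, and its eigenfunctions are linear. So $\iota_0(x)=x_0+Lx$ with $L\colon\mathbb R^{n+1}\to\mathbb R^{n+m}$ linear. Every vector is tangent to $\mathbb S^n$ at some point, so $L$ is isometric and $\iota_0$ is the standard embedding.
\end{proof}

\end{document}
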